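\documentclass[twocolumn,superscriptaddress,prl]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}
\title{A sharp stability threshold for car-following with random action-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Human drivers hold their acceleration for a random time $T$ before they choose a new one. It is determined here when a long platoon of such drivers can stay close to a preferred distance $g^\star(v)$. The threshold depends on the waiting times only through $\tau=\langle T^2\rangle/(2\langle T\rangle)$. If the smallest slope of $g^\star$ is below $\tau$, no strategy based on the car ahead is stable, whether or not it is linear or has memory. For linear $g^\star$, a single change of the lead car's speed then leaves a scatter of distances that does not decay along the platoon. If the smallest slope is above $\tau$, an explicit strategy is stable in mean square, uniformly in the number of cars, for nonlinear $g^\star$ and for disturbances of any size. For exponential waiting times and a linear acceleration law, the full stability region and the variances far down the platoon are found in closed form. They reveal an instability that occurs although the averaged dynamics damps every wave.
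\end{abstract}

\maketitle

\section{Introduction}

Whether dense traffic can flow smoothly depends on how a disturbance is handed from one driver to the next. Drivers do not respond continuously: they change their acceleration at isolated action-points \cite{Todosiev,Michaels}. Wagner and Lubashevsky \cite{WL} found in platoon data that the waiting times between action-points are random, have a mean of 2.5~s, and appear not to depend on distance or speed difference. They concluded that drivers never settle at a preferred distance $g^\star(v)$, and suggested this as a cause of the widely scattered states of highway traffic. They left open whether a flow of such drivers is stable.

Later work may be divided into three groups. The first studies action-point models directly, by simulation \cite{Wagner06,TK} or analytically for one follower \cite{Wagner11}. The second treats deterministic lags. The classical stability condition asks for a time headway of twice the lag \cite{CHM}. Using the acceleration of the car ahead with gain $\gamma<1$ lowers the factor two to $2/(1+\gamma)$ \cite{Darbha}, and a fixed update time acts roughly like a lag of half its length \cite{KT}. The third group concerns automated platoons with unreliable communication. It provides conditions on the averaged dynamics \cite{Acciani,Vegamoor}, tests based on mean and covariance equations \cite{Qin,Gordon}, exact conditions for additive noise \cite{Vargas}, and sufficient conditions for random transmission times or delays \cite{Maass,Aguilera}. A sharp limit that includes the fluctuations caused by random timing and holds for all strategies does not seem to be known.

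Such a limit is derived in the following, for a general distribution of waiting times and a nonlinear $g^\star(v)$. All results are analytical.

\section{Results of stability analysis}

Cars $n=1,2,\ldots$ follow a lead car $n=0$ whose motion is prescribed. The action-points of the drivers form independent stationary renewal processes, with waiting time $T>0$, mean $m=\langle T\rangle$, and $\langle T^5\rangle<\infty$. The time $A$ from a fixed instant to a driver's next action-point then has the density $P(T>t)/m$ and a finite fourth moment. Its mean and variance are
\begin{equation}
\tau=\frac{\langle T^2\rangle}{2\langle T\rangle},\qquad
\varsigma^2=\frac{\langle T^3\rangle}{3\langle T\rangle}-\tau^2 .
\end{equation}

At each action-point the driver chooses an acceleration, an error is added, and the sum is held until the next action-point. A \emph{strategy} is any rule for this choice that uses the past and present motion of the driver's own car and of the car ahead. It may also depend on $n$, on time, on the driver's earlier action-points, and on private random numbers. The errors may depend on the same information and may be biased. The error held by driver $n$ at time $t$ is written $\xi_n(t)$.

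The preferred distance $g^\star(v)$ is a Lipschitz function on the real line. The essential infimum of its slope is denoted by $h_{\min}$ and assumed to be positive. Up to $t=0$ the flow is homogeneous and free of errors, with speed $\bar v$ and distance $g^\star(\bar v)$. From now on $x_n$ and $v_n$ denote deviations from this flow. With $G(v)=g^\star(\bar v+v)-g^\star(\bar v)$, the speed difference and the distance error are
\[
\Delta v_n=v_{n-1}-v_n,\qquad e_n=x_{n-1}-x_n-G(v_n).
\]

Let $\|f\|^2=\langle\int_0^\infty f^2\,dt\rangle$. A strategy is called \emph{stable} if
\begin{multline}
\|v_N\|^2+\sum_{n=1}^N\left(\|a_n\|^2+\|\Delta v_n\|^2+\|e_n\|^2\right)\\
\le C\Big(\|v_0\|^2+\|a_0\|^2+\sum_{n=1}^N\|\xi_n\|^2\Big)
\label{eq:stable}
\end{multline}
with one constant $C$ for all $N$, $\bar v$, lead motions and errors. This also controls errors that never stop. Suppose the lead car keeps its speed and the errors are drawn independently with mean square $\sigma^2$. Switching them off after time $t$ does not alter the earlier motion. Hence the mean of $a_n^2+\Delta v_n^2+e_n^2$, averaged over $N$ cars and over $[0,t]$, is at most $C\sigma^2$ for all $N$ and $t$.

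The strategy that reaches the threshold follows a point $y$ at a slowly adapting distance $\rho$ behind the car ahead,
\begin{equation}
y=x_{n-1}-\rho,\qquad K\dot\rho=G(v_{n-1})-hv_{n-1}-\rho ,
\label{eq:filter}
\end{equation}
with $\rho(0)=0$. At the action-points it sets
\begin{equation}
a_n=\alpha\,(y-x_n-hv_n)+\beta\,(\dot y-v_n)+\gamma\,\ddot y+\xi_n .
\label{eq:rule}
\end{equation}
In absolute variables this rule does not involve $\bar v$. If $g^\star$ is linear with slope $h$, then $\rho=0$. If also $\gamma=0$, Eq.~(\ref{eq:rule}) is the linear law that describes the data of \cite{WL} on average.

\medskip
\noindent\textbf{Result 1.} \emph{If $h_{\min}<\tau$, no strategy is stable. If $h_{\min}>\tau$, there are $0<h<h_{\min}$, $\beta>0$ and $0\le\gamma<1$ with
\begin{equation}
\beta h>1-\gamma,\qquad 1-\beta\tau>\sqrt{\gamma^2+\beta^2\varsigma^2}.
\label{eq:gains}
\end{equation}
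For every such choice, the strategy (\ref{eq:filter}), (\ref{eq:rule}) is stable if $\alpha>0$ is taken small enough and then $K$ large enough.}
\medskip

To solve Eq.~(\ref{eq:gains}), take $\tau<h_1<h<h_{\min}$ and $\gamma=1-\beta h_1$. The square root is then $1-\beta h_1+O(\beta^2)$, so any small $\beta$ will do. The negative part of Result~1 is proved in the next subsection, and the positive part in the three after it.

\subsection{Scatter of distances}

Below the threshold, the failure can be quantified.

\medskip
\noindent\textbf{Result 2.} \emph{Let $g^\star$ be linear with slope $h<\tau$. Let the drivers make no errors and use any strategy under which undisturbed homogeneous flow persists. If the lead car changes its speed monotonically by $\delta$ during $[0,t_0]$ and then keeps it, then with probability one}
\begin{equation}
\liminf_{N\to\infty}\frac{1}{N^2\tau}\sum_{n=1}^N\int_0^{N\tau}\!|e_n|\,dt
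\ \ge\ |\delta|\,\frac{(\tau-h)^2}{2\tau}.
\label{eq:scatter}
\end{equation}
\medskip

The left side is the distance error averaged over cars and time. The bound does not depend on how gently the speed is changed.

The proof compares two propagation speeds, as in the Courant--Friedrichs--Lewy argument \cite{CFL}. Put $\Theta_0=0$, and let $\Theta_n$ be the first action-point of driver $n$ at or after $\Theta_{n-1}$. By induction, every decision of driver $n$ before $\Theta_n$ is the same as in the undisturbed flow. Thus $x_n=0$ on $[0,\Theta_n]$. The renewal processes are stationary and independent, so the increments of $\Theta_n$ are independent copies of $A$, and $\Theta_N/N\to\tau$ almost surely.

Put $r_n=x_{n-1}-x_n-hv_n$. Let $\Gamma_j$ be the $j$-fold convolution of the density $e^{-t/h}/h$, $t>0$; it is a probability density with mean $jh$. Solving for $x_n$ car by car gives
\[
x_N=\Gamma_N*x_0-\sum_{n=1}^N\Gamma_{N-n+1}*r_n .
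\]
Take $\delta>0$; the other sign is treated in the same way. Since $x_0(t)\ge\delta(t-t_0)_+$, Jensen's inequality gives $(\Gamma_N*x_0)(t)\ge\delta(t-t_0-Nh)_+$. Integration up to $\Theta=\min(\Theta_N,N\tau)$, before which $x_N$ vanishes, yields
\begin{equation}
\sum_{n=1}^N\int_0^{N\tau}|r_n|\,dt\ \ge\ \frac{\delta}{2}\,(\Theta-Nh-t_0)_+^2 .
\label{eq:lower}
\end{equation}
For linear $g^\star$ one has $r_n=e_n$, and Result~2 follows.

Now let $g^\star$ be general with $h_{\min}<\tau$, and suppose that a strategy is stable. By Eq.~(\ref{eq:stable}) it preserves undisturbed homogeneous flow. Choose $\bar v$ such that $g^\star$ has a derivative $h<\tau$ there. As $G$ is Lipschitz, for each $\epsilon>0$ there is a $C_\epsilon$ with
\[
|r_n|\le|e_n|+\epsilon|v_n|+C_\epsilon v_n^2 .
\]
Set the errors to zero. Let the lead car speed up uniformly by $\delta$ during $[0,t_0]$, and slow down again during $[N\tau,N\tau+t_0]$. Equation~(\ref{eq:lower}) still holds, and the right side of Eq.~(\ref{eq:stable}) is $O(\delta^2N)$. By the Cauchy--Schwarz inequality, the mean of the left side of Eq.~(\ref{eq:lower}) is at most a constant times
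\[
\delta N^{3/2}+\epsilon\,\delta N^2+C_\epsilon\,\delta^2N^2 .
\]
Divide by $\delta N^2$, and let first $N\to\infty$, then $\delta\to0$, then $\epsilon\to0$. The outcome $(\tau-h)^2\le0$ is a contradiction. The first term also shows that, for a stable strategy, the mean of the average in Eq.~(\ref{eq:scatter}) is $O(N^{-1/2})$.

\subsection{A single follower}

Fix $h,\beta,\gamma$ as in Result~1, consider one follower, and drop the index $n$. The motion of the car ahead is independent of this driver's action-points. After conditioning on it, $y$ is a given function that vanishes for $t\le0$. Its speed $w=\dot y$ and acceleration $\dot w$ are assumed square integrable. Below, $C$ may depend on all parameters, while $C_1$, $C_2$ and $\omega_0$ do not depend on $\alpha$.

Let $0<t_1<t_2<\ldots$ be the action-points. An index $k$ marks values just after the decision at $t_k$. The waiting time $T_k=t_{k+1}-t_k$ is independent of these values and of $t_k$. For a given function $f$, stationarity implies
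\begin{equation}
m\Big\langle\sum_k f(t_k)\Big\rangle=\int_0^\infty f\,dt .
\label{eq:campbell}
\end{equation}
With $r=y-x-hv$ and $u=w-v$, it will first be shown that, for small $\alpha$,
\begin{equation}
\|r\|+\|u\|+\|a\|\le C\left(\|\dot w\|+\|\xi\|\right).
\label{eq:pair}
\end{equation}

The equations of motion are $\dot r=u-ha$ and $\dot u=\dot w-a$. If the terms with $\dot w$ and $\xi$ are left out, then $a_k=\alpha r_k+\beta u_k$ and
\begin{align*}
u_{k+1}&=u_k-T_ka_k,\\
r_{k+1}&=r_k+T_ku_k-(T_k^2/2+hT_k)\,a_k .
\end{align*}
Consider $z=r+(1/\beta-\tau-h)u$. Its increment has the mean $-m\alpha r_k/\beta$ and a mean square of order $u_k^2+\alpha^2z_k^2$. Further, $\langle(1-\beta T)^2\rangle=1-2\mu$ with $\mu=m\beta(1-\beta\tau)>0$. For small $\alpha$, averaging over $T_k$ therefore gives
\begin{align*}
\langle z_{k+1}^2\rangle&\le(1-m\alpha/\beta)\,z_k^2+C_1u_k^2,\\
\langle u_{k+1}^2\rangle&\le(1-\mu)\,u_k^2+C_1\alpha^2z_k^2 .
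\end{align*}
So, for small $\alpha$, the mean of $z^2+(2C_1/\mu)u^2$ contracts by a fixed factor in each step.

The terms left out of step $k$ are bounded by a constant times
\[
(T_k+T_k^2)\left(|\dot w(t_k)|+|\xi_k|\right)+(1+T_k)\int_{t_k}^{t_k+T_k}\!|\dot w|\,dt .
\]
Here $m\sum_k\langle\xi_k^2\rangle=\|\xi\|^2$. For a fixed length $\ell$, Eq.~(\ref{eq:campbell}) and the Cauchy--Schwarz inequality give
\[
m\sum_k\Big\langle\Big(\int_{t_k}^{t_k+\ell}|\dot w|\,dt\Big)^2\Big\rangle\le\ell^2\|\dot w\|^2 .
\]
The mean squares of the omitted terms thus sum to at most $C(\|\dot w\|^2+\|\xi\|^2)$. Up to $t_1$, which is distributed like $A$, one has $|u|\le t^{1/2}\|\dot w\|$ and $|r|\le t^{3/2}\|\dot w\|$. The contraction and Minkowski's inequality now yield
\[
\sum_k\langle r_k^2+u_k^2+a_k^2\rangle\le C\left(\|\dot w\|^2+\|\xi\|^2\right).
\]
Integrating $r^2+u^2+a^2$ between the action-points with the same bounds involves moments up to $\langle T^5\rangle$ and $\langle A^4\rangle$. This proves Eq.~(\ref{eq:pair}).

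\subsection{A sum rule for the fluctuations}

The constant in Eq.~(\ref{eq:pair}) may be large, so that estimate cannot be iterated along the platoon. An exact identity takes its place. Assume for now that $\xi=0$ and that $y$ itself is square integrable. Then $\|x\|$ and $\|v\|$ are finite, and so are the corresponding sums over action-points. Put
\begin{gather}
b=\beta+\alpha h,\qquad B=\beta^2-2\alpha\gamma,\nonumber\\
\kappa^2=b^2-2\alpha-B=2\alpha(\beta h-1+\gamma)+\alpha^2h^2 .
\label{eq:kappa}
\end{gather}
At every action-point, Eq.~(\ref{eq:rule}) reads
\begin{equation}
a+bv+\alpha x=\gamma\ddot y+\beta\dot y+\alpha y .
\label{eq:match}
\end{equation}
Both sides will be squared and summed over $k$.

For a quadratic form $\phi(x,v,a)$, write $I[\phi]=\langle\int_0^\infty\phi\,dt\rangle$ and $S[\phi]=m\langle\sum_k\phi_k\rangle$. Between action-points, $\phi$ evolves with the operator $L=v\partial_x+a\partial_v$, and $L^5\phi=0$. Integration over each waiting time gives $I[\phi]=S[\langle e^{AL}\rangle\phi]$. Inverting this relation,
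\[
S[\phi]=\sum_{j=0}^4c_j\,I[L^j\phi],
\]
where the $c_j$ are the coefficients in the formal expansion of $1/\langle e^{sA}\rangle$. In particular, $c_0=1$, $c_1=-\tau$ and $c_2=(\tau^2-\varsigma^2)/2$. Partial integration shows that $I[xv]=I[va]=0$ and $I[xa]=-\|v\|^2$. With $Q=\|a\|^2$ this leaves
\begin{align*}
S[x^2]&=\|x\|^2+6c_4Q, & S[xv]&=3c_3Q,\\
S[v^2]&=\|v\|^2+2c_2Q, & S[va]&=c_1Q,\\
S[xa]&=-\|v\|^2+c_2Q, & S[a^2]&=Q .
\end{align*}
The right side of Eq.~(\ref{eq:match}) is a given function, so Eq.~(\ref{eq:campbell}) applies to its square. The outcome is the sum rule
\begin{multline}
\alpha^2\|x\|^2+(B+\kappa^2)\|v\|^2+q\|a\|^2\\
=\alpha^2\|y\|^2+B\|w\|^2+\gamma^2\|\dot w\|^2 ,
\label{eq:sumrule}
\end{multline}
where
\[
q=1+2bc_1+2(b^2+\alpha)c_2+6\alpha bc_3+6\alpha^2c_4 .
\]
For $\alpha\to0$, $B$ tends to $\beta^2$ and $q$ to $(1-\beta\tau)^2-\beta^2\varsigma^2$. The latter exceeds $\gamma^2$ by Eq.~(\ref{eq:gains}).

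To treat a nonlinear $g^\star$, the positions have to be removed from Eq.~(\ref{eq:sumrule}). This is done with the mean response. For $\mathrm{Re}\,s>0$, put $\psi=\langle e^{-sT}\rangle$, $\nu=m/(1-\psi)$ and $\tilde a=m\langle\sum_ka_ke^{-st_k}\rangle$, and define $\tilde v$ and $\tilde x$ in the same way. Since $x$ and $v$ vanish at $t_1$,
\[
\tilde v=\psi\tilde v-\psi'\tilde a,\qquad
\tilde x=\psi\tilde x-\psi'\tilde v+\tfrac12\psi''\tilde a .
\]
Hence $\tilde v=-\tilde a\nu'/\nu$ and $\tilde x=\tilde a\nu''/(2\nu)$. Let $X$ and $Y$ be the Laplace transforms of $\langle x\rangle$ and $y$. The transform of $\langle a\rangle$ is $s^2X=\tilde a/(s\nu)$. Equations~(\ref{eq:match}) and (\ref{eq:campbell}) then give $DX=FY$, with
\begin{equation}
D=s^3\left(\nu-b\nu'+\tfrac12\alpha\nu''\right),\quad
F=\gamma s^2+\beta s+\alpha .
\label{eq:DF}
\end{equation}

The function $s\nu=1/\langle e^{-sA}\rangle$ has four bounded derivatives on some half-disc $|s|\le\omega_0$, $\mathrm{Re}\,s\ge0$. There $D$ is continuous, and uniformly in small $\alpha$,
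\[
D=\alpha+bs+s^2+(\tau-bc_2-\alpha c_3)s^3+O(s^4).
\]
For $s=i\omega$ and $|\omega|\le\omega_0$, it follows that
\[
|D|^2\le|F|^2+\kappa^2\omega^2+C_2\omega^4,\quad |F|^2\ge\alpha^2+B\omega^2 .
\]
By Eqs.~(\ref{eq:gains}) and (\ref{eq:kappa}), $\kappa^2/\alpha$ has a positive limit as $\alpha\to0$. Thus $C_2\alpha^2\le B\kappa^2$ for small $\alpha$, which implies $\alpha^2|D|^2\le(\alpha^2+\kappa^2\omega^2)|F|^2$. The relation $DX=FY$ passes to the square-integrable boundary values, so
\[
\alpha^2|Y|^2\le(\alpha^2+\kappa^2\omega^2)|X|^2,\qquad|\omega|\le\omega_0 .
\]
At all other frequencies $|Y|^2\le(\omega/\omega_0)^4|Y|^2$. Parseval's identity, together with $\langle x\rangle^2\le\langle x^2\rangle$ and $\langle v\rangle^2\le\langle v^2\rangle$, gives
\[
\alpha^2\|y\|^2\le\alpha^2\|x\|^2+\kappa^2\|v\|^2+\alpha^2\omega_0^{-4}\|\dot w\|^2 .
\]
Now fix $\alpha$ so small that all of the above holds and $q_1=\gamma^2+\alpha^2\omega_0^{-4}<q$. The sum rule becomes
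\begin{equation}
B\|v\|^2+q\|a\|^2\le B\|w\|^2+q_1\|\dot w\|^2 .
\label{eq:diss0}
\end{equation}

Two restrictions remain to be lifted. If $y$ is not square integrable, multiply it by a fixed smooth cutoff function of $t/\ell$ and let $\ell\to\infty$. By Hardy's inequality $y/t$ is square integrable, so the first two derivatives of the product converge to $w$ and $\dot w$ in norm. By linearity and Eq.~(\ref{eq:pair}), $v$ and $a$ converge as well, and Eq.~(\ref{eq:diss0}) persists.

If there are errors, split $x=x^y+x^\xi$ into the responses to $y$ and to the realized errors. Equation~(\ref{eq:pair}) bounds the norms of $x^\xi$, $v^\xi$ and $a^\xi$ by $C\|\xi\|$, and that of $a^y$ by $C\|\dot w\|$. Since $\int v^yv^\xi dt=-\int a^yx^\xi dt$, the mixed terms in $\|v\|^2$ and $\|a\|^2$ are at most $C\|\dot w\|\|\xi\|$. For any fixed $q_2$ with $q_1<q_2<q$, therefore,
\begin{equation}
B\|v\|^2+q\|a\|^2\le B\|w\|^2+q_2\|\dot w\|^2+C\|\xi\|^2 .
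\label{eq:diss}
\end{equation}

\subsection{Long platoons}

It remains to compare $w=V-\dot\rho$ with the speed $V=v_{n-1}$ of the car ahead. The function $R(v)=G(v)-hv$ is an increasing bijection with $R(0)=0$. It has a Lipschitz constant $\lambda$ that does not depend on $\bar v$. From $K\dot\rho=R(V)-\rho$ one obtains
\[
\left(V-R^{-1}(\rho)\right)\dot\rho\ \ge\ (K/\lambda)\,\dot\rho^2 .
\]
The integral of $R^{-1}(\rho)\dot\rho$ over $[0,t]$ is nonnegative, because $\rho(0)=0$. Hence $\int V\dot\rho\,dt\ge(K/\lambda)\int\dot\rho^2dt$, and $\|w\|\le\|v_{n-1}\|$ if $K\ge\lambda/2$.

Next, differentiation gives $|K\ddot\rho+\dot\rho|\le\lambda|a_{n-1}|$. Squaring and integrating with $\dot\rho(0)=0$ yields
\begin{equation}
K^2\|\ddot\rho\|^2+\|\dot\rho\|^2\le\lambda^2\|a_{n-1}\|^2 ,
\label{eq:rho}
\end{equation}
so that $\|\dot w\|\le(1+\lambda/K)\|a_{n-1}\|$.

Choose $K\ge\lambda/2$ so large that $q_3=q_2(1+\lambda/K)^2<q$, and put $E_n=B\|v_n\|^2+q_3\|a_n\|^2$. Averaging Eq.~(\ref{eq:diss}) over the motion of the car ahead gives
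\[
E_n+(q-q_3)\|a_n\|^2\le E_{n-1}+C\|\xi_n\|^2 .
\]
If the right side of Eq.~(\ref{eq:stable}) is finite, induction on $n$ now justifies the square integrability assumed above. Summation over $n$ bounds $\|v_N\|^2+\sum_n\|a_n\|^2$ as required. Finally,
\[
\Delta v_n=u+\dot\rho,\quad e_n=r-K\dot\rho+R(v_{n-1})-R(v_n).
\]
By Eqs.~(\ref{eq:pair}) and (\ref{eq:rho}), both have norms of at most $C(\|a_{n-1}\|+\|\xi_n\|)$. This completes the proof of Result~1.

\subsection{Exponential waiting times}

Pedal data suggest exponentially distributed waiting times \cite{Wagner06}, for which $\tau=\varsigma=\langle T\rangle$. This case can be solved without assuming that any gain is small. Let $g^\star$ be linear with slope $h$, and let the drivers use Eq.~(\ref{eq:rule}) with $y=x_{n-1}$, $\alpha>0$, $\beta\ge0$ and $0\le\gamma<1$. Let the lead car keep its speed, and let the errors be drawn independently with mean zero and variance $\sigma^2>0$. Keep the notation (\ref{eq:kappa}), with $\kappa>0$ when $\kappa^2>0$, and put $p=1-\gamma^2-2b\tau$.

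\medskip
\noindent\textbf{Result 3.} \emph{The speed variance is bounded in $n$ and $t$ if and only if
\begin{equation}
\kappa^2>0\quad\text{and}\quad p+\tau\kappa>0 .
\label{eq:exact}
\end{equation}
In this case, for $n,t\to\infty$,}
\begin{equation}
\langle a_n^2\rangle\to\frac{\sigma^2}{p+\tau\kappa},\qquad
\langle v_n^2\rangle\to\frac{\tau}{\kappa}\,\frac{\sigma^2}{p+\tau\kappa}.
\label{eq:var}
\end{equation}
\medskip

The proof splits the dynamics into its average and a state-dependent noise, as is customary for random channels \cite{Elia}; see also \cite{Antunes} for Volterra equations in systems driven by renewal processes. At rate $1/\tau$, the acceleration $a_n$ jumps by a fresh error plus
\[
j_n=\alpha e_n+\beta\Delta v_n+\gamma a_{n-1}-a_n .
\]
This is a linear jump equation, so second moments are finite at finite times. It can be written as $\tau\,da_n=j_n\,dt+dM_n$. The martingales $M_n$ are mutually orthogonal, and $d\langle M_n^2\rangle/dt=\tau J_n$ with $J_n=\sigma^2+\langle j_n^2\rangle$.

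Equation~(\ref{eq:DF}) now gives $D=\tau s^3+s^2+bs+\alpha$. Let $H=F/D$, and let $\varphi_l(t)$ have the Laplace transform $H^l/D$. By variation of constants,
\[
x_n(t)=\sum_{l=0}^{n-1}\int_0^t\varphi_l(t-t')\,dM_{n-l}(t').
\]
The same formula holds for $v_n$, $a_n$ and $j_n$ with the kernels $\varphi_l'$, $\varphi_l''$ and $\tau\varphi_l'''$, the derivatives being taken for $t>0$. Therefore
\begin{equation}
J_n(t)=\sigma^2+\tau^3\sum_{l=0}^{n-1}\int_0^t\varphi_l'''(t')^2J_{n-l}(t-t')\,dt' .
\label{eq:volterra}
\end{equation}
Put $W_l=\tau^3\|\varphi_l'''\|^2$ and $W=\sum_lW_l$. Iteration of Eq.~(\ref{eq:volterra}) shows that $J_n(t)$ increases in $n$ and $t$ towards $J=\sigma^2\sum_{k\ge0}W^k$. By monotone convergence,
\[
\langle v_n^2\rangle\uparrow\tau J\sum_l\|\varphi_l'\|^2,\qquad
\langle a_n^2\rangle\uparrow\tau J\sum_l\|\varphi_l''\|^2 .
\]

On the imaginary axis,
\[
|D|^2-|F|^2=\omega^2\Pi,\qquad\Pi=\tau^2\omega^4+p\omega^2+\kappa^2 .
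\]
For $\sum_l\|\varphi_l'\|^2$ to be finite, the roots of $D$ must have negative real parts, and $|H|<1$ must hold almost everywhere. By Parseval's identity the sum is then $\int d\omega/(2\pi\Pi)$. So $\Pi$ has to be strictly positive, that is,
\begin{equation}
\kappa^2>0\quad\text{and}\quad p+2\tau\kappa>0 .
\label{eq:mean}
\end{equation}
Conversely, Eq.~(\ref{eq:mean}) implies $2\tau(b-\kappa)<2(1-\gamma)$, while $b-\kappa\ge\alpha(1-\gamma)/b$ by Eq.~(\ref{eq:kappa}). Hence $\tau\alpha<b$, which is the Hurwitz condition for $D$.

Assume Eq.~(\ref{eq:mean}) and put $\zeta=\sqrt{p+2\tau\kappa}$. Then $\Pi=|\tau s^2+\zeta s+\kappa|^2$ at $s=i\omega$, and the two sums are
\[
\int\frac{d\omega}{2\pi\Pi}=\frac1{2\zeta\kappa},\qquad
\int\frac{\omega^2d\omega}{2\pi\Pi}=\frac1{2\zeta\tau}.
\]
With $\Sigma=\tau s^3/D$, the transform of $\tau\varphi_l'''$ is $\Sigma-1$ for $l=0$ and $\Sigma H^l$ for $l\ge1$. Summing the geometric series gives
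\[
W=\tau\int\frac{d\omega}{2\pi}\left[2\,\mathrm{Re}(1-\Sigma)-\frac{p\omega^2+\kappa^2}{\Pi}\right].
\]
The rational function $1-\Sigma$ has its poles in the left half-plane and behaves like $1/(\tau s)$ at infinity. The first term therefore contributes 1, and
\[
W=1-\frac{p+\tau\kappa}{2\zeta}.
\]
Thus $J$ is finite exactly if $p+\tau\kappa>0$, and then $J=2\zeta\sigma^2/(p+\tau\kappa)$. Since Eq.~(\ref{eq:exact}) implies Eq.~(\ref{eq:mean}), Result~3 is proved.

\section{Reflections on modeling}

It was expected in \cite{WL} that ordinary linear stability analysis is inadequate for action-point drivers. Result~3 shows in what way. The averaged dynamics has the transfer function $H$ and damps every wave under condition (\ref{eq:mean}). The true condition (\ref{eq:exact}) contains $\tau\kappa$ in place of $2\tau\kappa$. The reason is that random timing turns part of each incoming fluctuation into new noise, which the next drivers convert again.

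An example is $\gamma=0$, $\beta\tau=0.6$, $\alpha\tau^2=0.06$ and $h=10\tau/3$, for which $p=-0.6$ and $\tau\kappa=0.4$. The averaged dynamics is stable. Every finite platoon also has bounded variances, because
\[
W_0=\frac12+\frac{\tau b^2}{2(b-\tau\alpha)}<1 .
\]
But the long-time values obey $J_n=\sigma^2+\sum_{l<n}W_lJ_{n-l}$ with $W>1$, so they grow exponentially with $n$. A model with a fixed lag $\tau$ and additive noise would miss this instability.

On the border $p+\tau\kappa=0$, $\kappa>0$, one has $W=1$. The sum $\sum_l lW_l$ is finite, since $|\Sigma H|^2/(1-|H|^2)^2$ is integrable. By the renewal theorem $J_n$ grows linearly, and the standard deviation of the speed grows like $\sqrt n$. Concave growth is observed in platoon experiments \cite{Jiang}, although other mechanisms produce it too \cite{Tian}.

Sensing the acceleration of the car ahead matters. Without it, Eq.~(\ref{eq:gains}) can be met for $h>\tau+\varsigma$, which is $2\tau$ for exponential waiting times. In the setting of Result~3 this value cannot be lowered. Indeed, Eq.~(\ref{eq:kappa}) gives $\kappa\le b-(1-\gamma)/h$, so Eq.~(\ref{eq:mean}) requires $h>2\tau/(1+\gamma)$, the bound known for a deterministic lag \cite{Darbha}. The threshold $\tau$ is approached for $\gamma\to1$, when drivers essentially copy the acceleration ahead. Copying at independent times delays a signal by $\tau$ on average and preserves its mean square. This is why the randomness costs nothing beyond the delay $\tau$.

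A mean waiting time of 2.5~s \cite{WL} implies $\tau\ge1.25$~s, with $\tau=2.5$~s for an exponential distribution. Slopes of $g^\star$ in dense traffic are commonly taken to be 1--2~s. On these numbers drivers are near the threshold or on its unstable side. The comparison depends on which events count as action-points, since the pedal data of \cite{Wagner06} have a time constant of only about 0.3~s. If stable flow is observed at a slope below $\tau$, no choice of acceleration law can explain it within the present model. An assumption on the drivers then has to change: for instance, action-points may be triggered by the traffic situation, or drivers may look beyond the car ahead.

The analysis has limits. Stability is meant in mean square; it excludes neither rare collisions nor large accelerations, and no bounds are imposed on speeds. The equality $h_{\min}=\tau$ is not decided. The cusp in the distribution of $\Delta v$ reported in \cite{WL} is not addressed.

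\section{Conclusions}

For drivers who act at independent renewal times and watch only the car ahead, the stability question raised in \cite{WL} has a sharp answer. A preferred distance $g^\star(v)$ can be maintained in arbitrarily long platoons if its smallest slope exceeds $\langle T^2\rangle/(2\langle T\rangle)$. It cannot be maintained by any strategy if that slope is smaller.

This separates two sources of scatter. Above the threshold, suitable drivers deviate from $g^\star(v)$ on average only in proportion to their own errors. Below it, even drivers who make no errors are forced away from $g^\star(v)$, because a change of speed would have to travel along the platoon faster than the action-points can pass it on.

\begin{thebibliography}{99}
\bibitem{Todosiev} E.~P. Todosiev and L.~C. Barbosa, Traffic Engineering \textbf{34}, 17 (1963/64).
\bibitem{Michaels} R.~M. Michaels, in \emph{Proceedings of the Second International Symposium on the Theory of Road Traffic Flow} (OECD, 1963), p.~44.
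\bibitem{WL} P.~Wagner and I.~Lubashevsky, \emph{Empirical basis for car-following theory development}, arXiv:cond-mat/0311192.
\bibitem{Wagner06} P.~Wagner, \emph{How human drivers control their vehicle}, arXiv:physics/0601058.
\bibitem{TK} M.~Treiber and A.~Kesting, \emph{The Intelligent Driver Model with stochasticity}, arXiv:1708.06952.
\bibitem{Wagner11} P.~Wagner, Eur. Phys. J. B \textbf{84}, 713 (2011).
\bibitem{CHM} R.~E. Chandler, R.~Herman, and E.~W. Montroll, Oper. Res. \textbf{6}, 165 (1958).
\bibitem{Darbha} S.~Darbha, S.~Konduri, and P.~R. Pagilla, \emph{Benefits of V2V communication for autonomous and connected vehicles}, arXiv:1803.02900.
\bibitem{KT} A.~Kesting and M.~Treiber, Comput.-Aided Civ. Infrastruct. Eng. \textbf{23}, 125 (2008).
\bibitem{Acciani} F.~Acciani, P.~Frasca, G.~Heijenk, and A.~Stoorvogel, arXiv:1905.04779.
\bibitem{Vegamoor} V.~Vegamoor \emph{et al.}, \emph{Mobility and safety benefits of connectivity in CACC vehicle strings}, arXiv:2003.04511.
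\bibitem{Qin} W.~B. Qin, M.~M. Gomez, and G.~Orosz, IEEE Trans. Intell. Transp. Syst. \textbf{18}, 388 (2017); W.~B. Qin and G.~Orosz, Transp. Res. C \textbf{83}, 39 (2017).
\bibitem{Gordon} M.~A. Gordon, F.~J. Vargas, and A.~A. Peters, arXiv:2205.14582.
\bibitem{Vargas} F.~J. Vargas, M.~A. Gordon, A.~A. Peters, and A.~I. Maass, arXiv:2403.05718.
\bibitem{Maass} A.~I. Maass, F.~J. Vargas, A.~A. Peters, and J.~I. Yuz, arXiv:2403.11043.
\bibitem{Aguilera} F.~Aguilera, V.~Jaque, A.~A. Peters, and A.~I. Maass, arXiv:2606.06406.
\bibitem{CFL} R.~Courant, K.~Friedrichs, and H.~Lewy, Math. Ann. \textbf{100}, 32 (1928).
\bibitem{Elia} N.~Elia, Syst. Control Lett. \textbf{54}, 237 (2005).
\bibitem{Antunes} D.~Antunes, J.~P. Hespanha, and C.~Silvestre, IEEE Trans. Autom. Control \textbf{57}, 607 (2012).
\bibitem{Jiang} R.~Jiang \emph{et al.}, \emph{On some experimental features of car-following behavior and how to model them}, arXiv:1505.02380.
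\bibitem{Tian} J.~Tian \emph{et al.}, \emph{Car following behavioral stochasticity analysis and modelling: Perspective from wave travel time}, arXiv:1907.03210.
\end{thebibliography}

\end{document}
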